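\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\aca}{\mathsf{ACA_0^{-}}}
\newcommand{\schoice}{\mathsf{\Sigma^1_1\mbox{-}AC_0^{-}}}
\newcommand{\schoicefin}{\mathsf{\Sigma^1_1\mbox{-}AC_0^{fin}}}
\newcommand{\scomp}{\mathsf{\Sigma^1_1\mbox{-}CA_0^{-}}}
\newcommand{\scompfin}{\mathsf{\Sigma^1_1\mbox{-}CA_0^{fin}}}
\newcommand{\sol}{\mathsf{SOL}}
\newcommand{\ttfin}{\mathsf{TT^{fin}}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DF}{\mathsf{DF}}
\newcommand{\Cmp}{\mathsf{Cmp}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Most}{\mathsf{Most}}
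\newcommand{\Usually}{\mathsf{Usually}}
\newcommand{\Br}{\mathsf{Branching\mbox{-}most}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Domain independent determiners are linear]{The Henkin domain independent determiners are definable by linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Walsh has proposed that natural language has so few quantifiers because their truth-values are stable under extensions of Henkin models, and has shown that such stability entails $\Delta^1_1$-definability. This paper determines which quantifiers are stable. Suppose that the background theory says that the domain is Dedekind finite and that any two sets are comparable in size. Then the stable monadic quantifiers are exactly the Boolean combinations of linear inequalities between the sizes of Venn regions. In particular, the stable conservative determiners are exactly the Boolean combinations of basic cardinal, co-cardinal and proportional determiners. This is so whether the theory is predicative or has the full schemas of comprehension and choice. The same quantifiers are characterized as those whose stability follows from that of \emph{most}. On ordered domains we treat quantifiers of all types. A predicative theory yields exactly first-order logic with \emph{most}, the theory used by Walsh yields exactly polynomial time, and type theory yields exactly elementary time, so that the $\Delta^1_1$ bound fails there.
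\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The quantitative determiners of natural language are usually sorted into three families: cardinal ones like \emph{at least three}, co-cardinal ones like \emph{all but at most two}, and proportional ones like \emph{most} and \emph{at least two thirds}. Further determiners arise from these by Boolean compounding.\footnote{See Keenan \cite{Keenan1996}, and Keenan-Paperno \cite{KP2012} for the cross-linguistic evidence. The search for semantic constraints on determiners goes back to Barwise-Cooper \cite{BC1981}, Keenan-Stavi \cite{KS1986}, and van Benthem \cite{vB1986}.} The classical semantic constraints do not account for this inventory. On finite models, conservativity, domain independence and isomorphism invariance say only that $Q(X,Y)$ is some relation between the two numbers $|X\cap Y|$ and $|X\setminus Y|$.

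Walsh \cite{Walsh2026} has recently suggested that the missing constraint is domain independence across \emph{Henkin} models: the truth-value of $Q(X,Y)$ should survive the addition of new relations as well as new individuals. Using Feferman's Preservation Theorem \cite{Feferman1968}, he shows that quantifiers with this property are $\Delta^1_1$-definable, and so lie in $\mathsf{NP}\cap\mathsf{coNP}$ on finite models. He also finds a background theory relative to which \emph{most} has the property. But these bounds leave room for \emph{a prime number of} and for much else. The question remains whether the constraint explains the inventory that is actually observed.

This paper shows that it does, for a wide range of background theories. What makes \emph{most} domain independent is that the universe is Dedekind finite and that any two sets can be compared by an injection. Relative to these two axioms, the Henkin domain independent monadic quantifiers are exactly the Boolean combinations of linear inequalities (Theorem~\ref{thm:linear}). The conservative determiners among them are exactly the Boolean combinations of basic members of the three families (Corollary~\ref{cor:det}). The answer does not change if one adds full impredicative comprehension, the full choice schema, and every $\Pi^1_1$-truth about finite models. The class also has a description which singles out no one theory: it consists of the quantifiers which are domain independent whenever \emph{most} is (Theorem~\ref{thm:forced}).

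Walsh's own theory for \emph{most} has an order on the domain, and we show that this makes a large difference. In the presence of an order we characterize the domain independent quantifiers of all types. Predicatively, they are those definable in first-order logic with \emph{most} (Theorem~\ref{thm:most}). For Walsh's theory, they define exactly the domain independent polynomial time classes (Theorem~\ref{thm:ptime}). For type theory, they define exactly the domain independent elementary time classes (Theorem~\ref{thm:types}).

These results bear on two questions from \cite[\S19]{Walsh2026}. One asks whether the definability theorems carry over to type theory, and Theorem~\ref{thm:types} shows that they do not. The other asks whether the bounded $\Delta^1_1$-definable quantifiers can be generated from simple ones, as in the Keenan-Stavi Theorem but uniformly in the domain. Corollary~\ref{cor:det} and Theorems~\ref{thm:most}, \ref{thm:ptime} do this for the theories which they cover.

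The plan is as follows. In \S\ref{sec:henkin} we fix the models and theories, and in \S\ref{sec:linear} we define the linear quantifiers. In \S\ref{sec:statement} we state the results and relate them to earlier work, and in \S\ref{sec:discuss} we say what they explain. The proofs occupy \S\S\ref{sec:sizes}--\ref{sec:proofptime}. The main construction is in \S\S\ref{sec:arrays}--\ref{sec:proofmain}, where a form of Euclid's algorithm is run inside a Henkin model to produce a substructure which retains only linear information about the arguments of the quantifier. We list open questions in \S\ref{sec:further}.

\section{Henkin models and background theories}\label{sec:henkin}

We adopt the framework of \cite[\S\S2--7]{Walsh2026}. A \emph{Henkin model} is a structure $\cA=(A,S_1[A],S_2[A],\ldots)$ in which $A$ is non-empty, the $n$-ary relation variables range over $S_n[A]\subseteq P(A^n)$, and predication is real membership. We say that a relation is \emph{in $\cA$} if it belongs to some $S_n[A]$. The model is \emph{standard} if every relation on $A$ is in $\cA$. The signature is empty unless we mention a binary relation symbol $\preceq$. We call $\cA$ a \emph{substructure} of $\cB$ if $A\subseteq B$, if $S_n[A]\subseteq S_n[B]$ for all $n$, and if $\preceq^{\cA}$, when present, is the restriction of $\preceq^{\cB}$.

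A formula is \emph{first-order} if it has no second-order quantifiers. It is $\Sigma^1_1$ (resp.\ $\Pi^1_1$) if it is a first-order formula preceded by existential (resp.\ universal) second-order quantifiers. The theories $\aca$, $\scomp$ and $\sol$ consist of extensionality together with comprehension, with parameters, for first-order formulas, $\Sigma^1_1$-formulas, and all formulas respectively. Writing $R'[\ov{x}]$ for $\{\ov{y}:R'\ov{x}\,\ov{y}\}$, the \emph{choice schema} $\AC$ is
\begin{equation}
\forall\ov{x}\,\exists R\;\varphi(\ov{x},R)\rightarrow\exists R'\,\forall\ov{x}\;\varphi(\ov{x},R'[\ov{x}]).
\end{equation}
The theory $\schoice$ is $\aca$ plus the instances in which $\varphi$ is $\Sigma^1_1$. It proves comprehension for $\Delta^1_1$ conditions, that is, those with both a $\Sigma^1_1$- and a $\Pi^1_1$-definition. All our theories extend $\aca$, so their finite models are standard, and \emph{finite model} always means finite standard model.

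A \emph{generalized quantifier} is a formula $Q(\ov{R})$ whose free variables are the relation variables $\ov{R}$. It is \emph{monadic} if these are all unary. Throughout, $U$ denotes the union of the fields of the relations $\ov{R}$, and $\varphi^U$ is the result of restricting the quantifiers in $\varphi$ to elements of $U$ and relations on $U$.

\begin{defn} (Domain independence, conservativity, bounded definability).

Suppose that $T$ is a theory. Relative to $T$, a quantifier $Q$ is:
\begin{enumerate}[leftmargin=*]
\item \emph{Henkin domain independent} if $\cA\models Q(\ov{R})\Leftrightarrow\cB\models Q(\ov{R})$ whenever $\cA,\cB$ are models of $T$, $\cA$ is a substructure of $\cB$, and $\ov{R}$ is in $\cA$;
\item \emph{conservative}, in the case of two unary arguments, if $T$ proves $Q(X,Y)\leftrightarrow Q(X,X\cap Y)$;
\item \emph{bounded $\Delta^1_1$-definable} if each of $Q$ and $\neg Q$ is equivalent in $T$ to a formula $\Phi^U$ with $\Phi$ a $\Sigma^1_1$-formula.\footnote{Walsh's definition binds to the restrictor alone. For conservative $Q(X,Y)$ one gets that version by substituting $X\cap Y$ for $Y$.}
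\end{enumerate}
\end{defn}

If $\varphi$ is first-order, then $\varphi^U$ has the same truth-value in a model and in any extension. If $\varphi$ is $\Sigma^1_1$, then $\varphi^U$ persists upwards \cite[Theorem 7.7]{Walsh2026}. Hence bounded $\Delta^1_1$-definability implies Henkin domain independence. Note also that strengthening $T$ can only enlarge the class of Henkin domain independent quantifiers.

We write $|X|\leq|Y|$ if there is an injection from $X$ to $Y$, and $|X|<|Y|$ if in addition there is none from $Y$ to $X$. We write $X\approx Y$ if there is a bijection. The quantifier $\Most(X,Y)$ is $|X\setminus Y|<|X\cap Y|$.

\begin{defn} (Axioms about size).

\begin{itemize}[leftmargin=*]
\item $\DF$ says that every injection of the domain into itself is surjective.
\item $\Cmp$ says that $|X|\leq|Y|$ or $|Y|\leq|X|$, for all sets $X,Y$.
\item $\Fin$ is the set of $\Pi^1_1$-sentences of the empty signature which are true in all finite models. It includes $\DF$.
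\end{itemize}
We put
\[
\Tmin=\aca+\DF+\Cmp,\qquad \Tmax=\sol+\AC+\Fin+\Cmp.
\]
As in \cite[Definition 11.1]{Walsh2026}, the superscript $\mathsf{fin}$ indicates the addition of $\DF$ and of the axiom that $\preceq$ well-orders the domain.
\end{defn}

Under $\DF$, an injection of any set into itself is surjective, since it can be extended by the identity. It follows that over $\aca$, the axioms $\DF+\Cmp$ say precisely that the two obvious definitions of \emph{more} agree:
\begin{equation}\label{eqn:more}
\text{some injection $Y\rightarrow X$ is not onto}\iff\text{there is no injection $X\rightarrow Y$}.
\end{equation}
So $\Most$ is bounded $\Delta^1_1$-definable relative to $\Tmin$. Walsh treats $\Most$ in the theory $\scompfin$, which proves (\ref{eqn:more}) by \cite[Proposition 18.2]{Walsh2026}.

\section{Linear quantifiers: definition and examples}\label{sec:linear}

A finite list of sets $\alpha=(Y_1,\ldots,Y_k)$ stands for the disjoint sum $\{(i,y):y\in Y_i\}$. A map $f$ between two such sums is given by the finitely many binary relations $\{(x,y):f(i,x)=(j,y)\}$. So there is a $\Sigma^1_1$-formula $\alpha\lesssim\beta$ which says that $\alpha$ can be injected into $\beta$. The lengths of lists are always numbers of the metatheory.

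The \emph{zones} of sets $X_1,\ldots,X_r$ are the $2^r-1$ regions $Z_1,\ldots,Z_m$ of their Venn diagram which lie inside $U=X_1\cup\cdots\cup X_r$.

\begin{defn}\label{defn:linear} (Linear quantifiers).

Suppose that $a_1,\ldots,a_m,c$ are integers. Let $\beta$ list $a_i$ copies of $Z_i$ for each positive $a_i$, and $c$ copies of $\{u\}$ if $c$ is positive. Let $\alpha$ be formed in the same way from $-a_1,\ldots,-a_m,-c$. The \emph{linear inequality}
\begin{equation}\label{eqn:ineq}
a_1|Z_1|+\cdots+a_m|Z_m|+c\geq0
\end{equation}
is the formula which says that either $U$ is empty and $c\geq0$, or $\alpha\lesssim\beta$ for some $u$ in $U$. A \emph{linear quantifier} is a Boolean combination of linear inequalities.
\end{defn}

On finite models, (\ref{eqn:ineq}) has its usual meaning. We call the following linear quantifiers the \emph{basic determiners}.

\begin{ex} (Cardinal). $|X\cap Y|\geq n$. At least three jurors voted to acquit.
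\end{ex}

\begin{ex} (Co-cardinal). $|X\setminus Y|\leq n$. All but at most two jurors voted to acquit.
\end{ex}

\begin{ex} (Proportional). $q|X\cap Y|\geq p|X|+c$, where $p,q,c$ are integers with $0<p<q$, and $|X|$ stands for $|X\cap Y|+|X\setminus Y|$. At least two thirds of the jurors voted to acquit. Taking $p=c=1$ and $q=2$ gives \emph{most}, and changing $c$ to $4$ gives \emph{at least two more than half}.
\end{ex}

\section{Statement of main results}\label{sec:statement}

The central result concerns theories without an order.

\begin{restatable}{thm}{thmlinear}\label{thm:linear} (Henkin domain independence is linearity).

Suppose that $T$ proves $\Tmin$ and that $\Tmax$ proves $T$. For a monadic quantifier $Q$, the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item $Q$ is Henkin domain independent relative to $T$.
\item $Q$ is bounded $\Delta^1_1$-definable relative to $T$.
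\item $Q$ is equivalent in $T$ to a linear quantifier.
\end{enumerate}
\end{restatable}

Only the free variables of $Q$ need be unary. The formula $Q$ may contain any number of quantifiers over relations of any arity.

\begin{restatable}{cor}{cordet}\label{cor:det} (The inventory of determiners).

Suppose that $T$ is as in Theorem~\ref{thm:linear}. Then $Q(X,Y)$ is Henkin domain independent and conservative relative to $T$ iff it is equivalent in $T$ to a Boolean combination of basic cardinal, co-cardinal and proportional determiners.
\end{restatable}

The next theorem removes the appeal to $\Cmp$. Call a theory, with or without $\preceq$, \emph{adequate} if it extends $\sol+\DF$ and $\Most$ is Henkin domain independent relative to it.

\begin{restatable}{thm}{thmforced}\label{thm:forced} (The quantifiers whose independence follows from that of $\Most$).

A monadic quantifier which is Henkin domain independent relative to every adequate theory agrees on finite models with a linear quantifier. Conversely, every linear quantifier agrees on finite models with a quantifier which is Henkin domain independent relative to every adequate theory.
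\end{restatable}

The closest earlier results are of two kinds. First, van Benthem and Icard \cite{vBI2023} obtain normal forms made of additive inequalities for monadic languages with cardinality comparison. There the restricted language is given at the outset, whereas here it is derived from an invariance condition on all of polyadic second-order logic. Second, Ga{\ss}ner has shown that the basic Fraenkel model of second-order logic satisfies $\Cmp$ and $\AC$ although it has no well-order.\footnote{See \cite{Gassner1994}, \cite{Gassner2024a}, \cite{Gassner2024b}. The verification of $\AC$ in Proposition~\ref{prop:model} adapts her use of uniformly definable transpositions.} That model is the simplest case of the construction in \S\ref{sec:arrays}. What is new here is that a model of this kind can be found around any finitely many sets inside any countable model of $\Tmin$, and that two such models can be made isomorphic as soon as the sets satisfy the same linear inequalities.

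We turn to ordered domains and to quantifiers of arbitrary type. The \emph{bounded $\mathrm{FO}(\Most)$-formulas} are generated from $R_i\ov{x}$, $x=y$ and $x\preceq y$ by the connectives, by first-order quantifiers restricted to $U$, and by the rule which passes from $\varphi,\psi$ to $\Most(\{x\in U:\varphi\},\{x\in U:\psi\})$. Officially, the last formula says that the two sets exist and satisfy $\Most$.

\begin{restatable}{thm}{thmmost}\label{thm:most} (The predicative ordered theory yields first-order logic with $\Most$).

Let $T$ be $\schoicefin+\Cmp$. A generalized quantifier is Henkin domain independent relative to $T$ iff it is equivalent in $T$ to a bounded $\mathrm{FO}(\Most)$-formula.
\end{restatable}

A quantifier \emph{defines} the class of finite ordered structures $(A,\preceq,\ov{R})$ in which it is true. Call a class $K$ of such structures \emph{domain independent} if membership in $K$ depends only on the isomorphism type of the possibly empty structure $(U,\preceq,\ov{R})$.

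\begin{restatable}{thm}{thmptime}\label{thm:ptime} (Walsh's theory yields polynomial time).

A class of finite ordered structures is defined by a quantifier which is Henkin domain independent relative to $\scompfin$ iff it is domain independent and decidable in polynomial time. In that case the quantifier can be taken to be bounded $\Delta^1_1$-definable, and to be built from first-order formulas by a single recursion along the order.
\end{restatable}

Finally, let $\mathsf{TT}$ be relational type theory with extensionality and full comprehension. Its Henkin models have a domain $D_e$ of individuals, and for each type $\sigma=(\sigma_1,\ldots,\sigma_n)$ a domain $D_\sigma\subseteq P(D_{\sigma_1}\times\cdots\times D_{\sigma_n})$. In the definition of substructure we now require inclusion at every type. A quantifier still has relations on individuals as its arguments, but it may have bound variables of any type.

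\begin{restatable}{thm}{thmtypes}\label{thm:types} (Type theory yields elementary time).

A class of finite ordered structures is defined by a quantifier which is Henkin domain independent relative to $\ttfin$ iff it is domain independent and decidable in time bounded by a tower of exponentials of fixed height. In particular, relative to $\ttfin$ there is a conservative, Henkin domain independent quantifier $Q(X,Y)$ which is equivalent to no second-order formula.
\end{restatable}

The last three theorems draw on established methods. Theorem~\ref{thm:most} uses the saturation argument of Barwise-Schlipf \cite{BS1975}, in the form given in \cite[Theorem 17.7]{Walsh2026}. Theorem~\ref{thm:ptime} combines Walsh's theorem with Buss's Witnessing Theorem and the Immerman-Vardi Theorem. Theorem~\ref{thm:types} rests on the known expressive power of type theory on finite structures.\footnote{Invariant formulas of higher-order theories were characterized syntactically by Feferman-Kreisel \cite{FK1966}. Their normal forms allow existential quantifiers of higher type, and Theorem~\ref{thm:types} shows that these cannot be traded for second-order ones.}

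\section{Applications to the inventory of natural language quantifiers}\label{sec:discuss}

Corollary~\ref{cor:det} derives the three families of determiners, and the Boolean operations on them, from the two semantic constraints. It also makes definite exclusions. When $X\subseteq Y$, a linear quantifier is eventually constant as a function of $|X|$, which excludes \emph{an even number of} and \emph{a prime number of}. Far from the origin, a linear quantifier is constant on a thin enough cone around any ray of irrational slope, which excludes irrational proportions. So the rationality of proportional thresholds is a consequence of the constraints.

Of course English can say \emph{an even number of} once it has the vocabulary of arithmetic. The ordered theorems show what resources suffice for such phrases. With an order, one can look for the midpoint of a set, and parity becomes domain independent. In fact the predicative ordered theory gives just the conditions on sizes which are definable in Presburger arithmetic (Corollary~\ref{cor:presburger}). For determiners, this is the class which van Benthem identified with pushdown automata.\footnote{\cite[Chapter 8]{vB1986}.} With an order and $\Sigma^1_1$-comprehension, one can run any polynomial time algorithm, and primality becomes domain independent. Theorem~\ref{thm:ptime} thus improves the bound $\mathsf{NP}\cap\mathsf{coNP}$ of \cite[Corollary 13.1]{Walsh2026} to an exact one for $\scompfin$, and it shows that this theory is too strong to explain the inventory. By Theorem~\ref{thm:linear}, impredicativity without the order does no such harm.

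Two polyadic examples from \cite[\S3]{Walsh2026} call for comment. The first is $\Usually(R,R')$, which says that $|R\setminus R'|<|R\cap R'|$ for binary $R,R'$. It is not Henkin domain independent relative to $\Tmax$, since on suitable arguments it expresses the non-linear condition $|Y\setminus X|<|X|^2$. It needs comparability for sets of pairs. The second is Barwise's $\Br(F,G,R)$, which says that $F_0\times G_0\subseteq R$ for some $F_0\subseteq F$ and $G_0\subseteq G$ with $\Most(F,F_0)$ and $\Most(G,G_0)$.\footnote{\cite{Barwise1979}. Walsh shows that a different branching quantifier, built from Dedekind infinity, is not bounded $\Delta^1_1$-definable \cite[Proposition 7.13]{Walsh2026}.} Its standing as a quantifier of natural language is disputed, and the constraint separates it from the first example. Let $T^+$ be $\Tmax$ together with the comparability of any two $k$-ary relations, for each $k$.

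\begin{restatable}{prop}{propbranch}\label{prop:branch} (Separating $\Usually$ from branching).

$\Usually$ is Henkin domain independent relative to $T^+$. But $\Br$ is not Henkin domain independent relative to $T^+$, nor therefore relative to any weaker theory.
\end{restatable}

The rest of the paper is given over to the proofs.

\section{Compactness and the group of sizes}\label{sec:sizes}

Every many-sorted model of $\aca$ is isomorphic to a Henkin model \cite[Proposition 15.3]{Walsh2026}. So we may use the Compactness Theorem, and we may replace any $(\cA,\ov{R})$ by a countable Henkin model, or by an $\omega$-saturated one, which satisfies the same formulas. We need the following standard consequence.

\begin{prop}\label{prop:compact} (A test for definability).

Suppose that $\Lambda$ is a non-empty set of formulas in the variables $\ov{R}$ which is closed under the connectives. Suppose that any two models $(\cA,\ov{R})$, $(\cA',\ov{R}{}')$ of $T$ which agree on $\Lambda$ also agree on $Q$. Then $Q$ is equivalent in $T$ to a member of $\Lambda$. It suffices to check countable models, and it suffices to check $\omega$-saturated models.
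\end{prop}

\begin{proof}
In any model of $T+Q$, the true members of $\Lambda$ together imply $Q$ over $T$. By compactness one of them does. By compactness again, $T+Q$ implies a finite disjunction of the formulas so obtained. The last sentence follows from the remark above.
\end{proof}

Next we attach sizes to the sets of a model.\footnote{The construction is that of Tarski's type semigroup \cite{Tarski1949}. That finiteness and comparability yield cancellation is familiar from the theory of regular rings \cite[Chapter 8]{Goodearl1979}.}

\begin{prop}\label{prop:sizes} (The group of sizes).

Suppose that $\cA\models\Tmin$. Then there is a totally ordered abelian group $\Gamma$, and a map $\#$ from lists of sets in $\cA$ to non-negative elements of $\Gamma$, such that:
\begin{enumerate}[leftmargin=*]
\item $\#$ takes concatenations of lists, and unions of disjoint sets, to sums;
\item $\cA\models\alpha\lesssim\beta$ iff $\#\alpha\leq\#\beta$;
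\item all singletons have the same size $1$, which is the least positive element of $\Gamma$.
\end{enumerate}
Hence (\ref{eqn:ineq}) holds in $\cA$ iff $\sum_i a_i\#Z_i+c\geq0$ in $\Gamma$.
\end{prop}

\begin{proof}
All maps in this proof are in $\cA$. By first-order comprehension they are closed under composition, inverse, restriction and finite union. Let $\#\alpha$ be the class of lists in bijection with $\alpha$. These classes form a commutative monoid $M$ under concatenation, and (1) holds. Further, $\alpha\lesssim\beta$ iff $\#\beta=\#\alpha+\#\gamma$ for some $\gamma$. A sum is zero only if both summands are, and every non-zero element has the form $1+\#\gamma$. So it is enough to show that any two lists are comparable and that $M$ is cancellative. For then $M$ is the non-negative cone of a total order on its group of differences $\Gamma$, and (2), (3) follow.

For comparability, use induction on the total length of the two lists. The case where one list has length zero is trivial. Given $(X,\alpha)$ and $(Y,\beta)$, by $\Cmp$ and symmetry we may suppose that $X\approx Y\setminus Y'$ for some $Y'\subseteq Y$. Compare $\alpha$ with $(Y',\beta)$ by the induction hypothesis, and add $\#X$ to both sides.

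For cancellation, we first note:
\begin{equation}\label{eqn:cancel}
\text{if $P,P'\subseteq X$ and $P\approx P'$, then $X\setminus P\approx X\setminus P'$.}
\end{equation}
Indeed, by $\Cmp$ and symmetry there is an injection $g:X\setminus P\rightarrow X\setminus P'$. Its union with the given bijection is an injection of $X$ into itself. By $\DF$ this is onto, and hence so is $g$.

Now suppose that $f$ is a bijection from $(X,\alpha)$ to $(X,\beta)$. Let $P$ consist of the points of the first summand which $f$ sends into the first summand, and let $P'$ be its image. Let $\gamma$ be the part of $\alpha$ which $f$ sends into $\beta$. The rest of $\alpha$ is mapped onto $X\setminus P'$, and the rest of $\beta$ is the image of $X\setminus P$. So $\#\alpha=\#\gamma+\#(X\setminus P')$ and $\#\beta=\#\gamma+\#(X\setminus P)$. These are equal by (\ref{eqn:cancel}). Longer lists are cancelled one entry at a time.
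\end{proof}

\section{Arrays and their models}\label{sec:arrays}

Throughout this section, $\cA$ is a model of $\Tmin$ and $U$ is a non-empty set in $\cA$.

\begin{defn} (Arrays).

An \emph{array} $\tau$ on $U$ consists of a partition of $U$ into finitely many non-empty \emph{cells}, a grouping of the cells into \emph{blocks}, and an equivalence relation $E$ on $U$, whose classes are called \emph{rows}. Each row must lie within one block and meet every cell of that block in exactly one point. The cells and $E$ must be in $\cA$.

All cells of a block $t$ have the same size $w_t\in\Gamma$, which we call the \emph{width} of $t$. A relation on $U$ is \emph{$\tau$-simple} if it is defined by a Boolean combination of formulas $x_iEx_j$ and $x_i\in C$, where $C$ is a cell. Two tuples have the same \emph{$\tau$-type} if they satisfy the same such formulas.
\end{defn}

The number of cells is finite in the metatheory, but the number of rows need not be. Every simple relation is in $\cA$. Equality is simple, since it amounts to lying in the same row and the same cell.

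\begin{defn} (Steps).

There are two kinds of \emph{step} from an array to a new one.
\begin{itemize}[leftmargin=*]
\item \emph{Naming a point $a$ in a block $t$.} Split each cell of $t$ into its point in the row of $a$ and the remainder. The singletons form a block of width $1$, and the remainders form a block of width $w_t-1$. The rows are unchanged.
\item \emph{Gluing $t$ to $u$}, where $t\neq u$ and $w_t\leq w_u$. Choose in $\cA$ an injection $g$ from a cell of $t$ to a cell of $u$. Call a row of $u$ \emph{used} if it meets the range of $g$, and split each cell of $u$ into its used and unused parts. Add the used parts to $t$ as new cells, and merge the row of $x$ with the row of $g(x)$ for each $x$ in the domain of $g$. The enlarged block $t$ still has width $w_t$. The unused parts, with their old rows, form a block $u$ of width $w_u-w_t$.
\end{itemize}
In both cases a block of width $0$ is omitted.
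\end{defn}

After a step, each new cell is contained in a unique old cell, its \emph{parent}. Moreover:
\begin{equation}\label{eqn:rows}
\text{two points share an old row iff they share a new row and an old block.}
\end{equation}
So simple relations remain simple after a step. Likewise, a singleton cell remains a cell.

The next proposition says that gluing can make any comparison visible in the array.\footnote{Its arithmetical content is the termination of the Perron transforms used in valuation theory, which also yields Elliott's theorem that totally ordered abelian groups are ultrasimplicial. See \cite{Elliott1979}, \cite{dMN2019}.}

\begin{prop}\label{prop:euclid} (Euclid's algorithm for arrays).

Suppose that $X,Y$ are $\tau$-simple sets. After finitely many gluing steps, there is a simple injection from one of them to the other.
\end{prop}

\begin{proof}
Both sets are unions of cells. Let the \emph{coefficient} $d_t$ of a block $t$ be the number of its cells inside $X$ minus the number inside $Y$. If no coefficient is negative, then in each block we can assign distinct $X$-cells to the $Y$-cells, and moving points along their rows gives a simple injection from $Y$ to $X$. The case where no coefficient is positive is symmetric. So it suffices to reach one of these two cases. Gluing $t$ to $u$ replaces $d_t$ by $d_t+d_u$, and it either keeps $d_u$ or removes it.

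We use lexicographic induction on $(m,k)$, where $m$ is the greatest absolute value of a coefficient and $k$ is the number of blocks which attain it. We may suppose that $m>0$, and by symmetry that $d_s=m$ for some block $s$. As long as some block $u$ has $d_u<0$, glue $s$ to $u$ if $w_s\leq w_u$, and otherwise glue $u$ to $s$. The new coefficient $d_s+d_u$ lies in $[0,m)$. In the first case it replaces $d_s$, so $(m,k)$ decreases and the induction hypothesis applies. In the second case it replaces $d_u$. Then $s$ survives with coefficient $m$, the pair $(m,k)$ does not increase, and there is one negative coefficient fewer. So after finitely many steps, either the first case occurs or no negative coefficient is left.
\end{proof}

Suppose that $c,d$ lie in the same cell of $\tau$. The \emph{$\tau$-swap} $[c,d]$ is the permutation of $U$ which exchanges the row of $c$ with the row of $d$, keeping each point in its cell, and which fixes everything else. It moves only finitely many points. It fixes every singleton cell, because a block of width $1$ has only one row. The relation $[c,d](y)=z$ between $c,d,y,z$ is first-order definable from the cells and $E$.

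\begin{prop}\label{prop:swaps} (Simplicity is invariance under swaps).

\begin{enumerate}[leftmargin=*]
\item Fix a tuple $\ov{a}$. For each $\ov{b}$ of the same $\tau$-type, there is a product $\sigma_{\ov{b}}$ of $\tau$-swaps which sends $\ov{a}$ to $\ov{b}$. These can be chosen so that the relation $\sigma_{\ov{b}}(y)=z$ between $\ov{b},y,z$ is first-order definable from $\tau$ and $\ov{a}$.
\item A relation on $U$ is $\tau$-simple iff it is invariant under all $\tau$-swaps.
\end{enumerate}
\end{prop}

\begin{proof}
Swaps preserve the cells and $E$, and so they preserve types. For (1), let $\ov{a}$ have length $k$, let $\sigma_0$ be the identity, and let $\sigma_i=[c_i,b_i]\circ\sigma_{i-1}$, where $c_i=\sigma_{i-1}(a_i)$. Note that $c_i$ and $b_i$ lie in the same cell. Suppose inductively that $\sigma_{i-1}(a_j)=b_j$ for $j<i$. Since $\sigma_{i-1}(\ov{a})$ has the type of $\ov{b}$, we have $c_iEb_j$ iff $b_iEb_j$, for $j<i$. If this holds for some $j<i$, then $c_i=b_i$ and the swap is the identity. Otherwise neither of the two rows contains any such $b_j$. In both cases $\sigma_i(a_j)=b_j$ for $j\leq i$. So we may take $\sigma_{\ov{b}}=\sigma_k$, and this description of it is first-order.

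For (2), an invariant relation is a union of types by (1), and there are only finitely many types of each arity.
\end{proof}

\begin{prop}\label{prop:model} (The model of a sequence of arrays).

Suppose that $\tau_0,\tau_1,\ldots$ are arrays on $U$, each obtained from its predecessor by a step, and that every point of $U$ eventually forms a singleton cell. Let $\cN$ be the Henkin model with domain $U$ whose relations are those which are $\tau_n$-simple for some $n$. Then $\cN$ is a substructure of $\cA$, and $\cN\models\sol+\AC+\Fin$.
\end{prop}

\begin{proof}
Since simple relations are in $\cA$, we have a substructure.

We first show that any $\tau_n$-swap $\pi$ is an automorphism of $\cN$. Given $R$ in $\cN$, choose $m$ such that $R$ is $\tau_m$-simple and each of the finitely many points moved by $\pi$ is a singleton cell of $\tau_m$. Any $\tau_m$-swap $\sigma$ fixes these points, and so commutes with $\pi$. Hence $\sigma(\pi R)=\pi(\sigma R)=\pi R$. By Proposition~\ref{prop:swaps}(2), $\pi R$ is in $\cN$. As $\pi$ is its own inverse, it is an automorphism.

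\emph{Comprehension.} Let $\varphi$ be any formula with parameters from $\cN$. Choose $n$ such that the relation parameters are $\tau_n$-simple and the individual parameters form singleton cells of $\tau_n$. The $\tau_n$-swaps are automorphisms of $\cN$ which fix the parameters. So they preserve the relation which $\varphi$ defines in $\cN$, and this relation is $\tau_n$-simple.

\emph{Choice.} Suppose that $\cN\models\forall\ov{x}\,\exists R\;\varphi(\ov{x},R)$, and choose $n$ in the same way. For each of the finitely many $\tau_n$-types $p$, choose a tuple $\ov{a}$ of that type and a relation $R_p$ with $\cN\models\varphi(\ov{a},R_p)$. For $\ov{b}$ of type $p$, put $R'[\ov{b}]=\sigma_{\ov{b}}(R_p)$. By Proposition~\ref{prop:swaps}(1) and comprehension, $R'$ is in $\cN$. Since $\sigma_{\ov{b}}$ is an automorphism which fixes the parameters, $\cN\models\varphi(\ov{b},R'[\ov{b}])$.

\emph{The axioms $\Fin$.} We must show that any $\Sigma^1_1$-sentence $\exists\ov{R}\,\varphi$ true in $\cN$ has a finite model. Choose $n$ such that some witnesses $\ov{R}$ are $\tau_n$-simple. Substituting their definitions turns $\varphi$ into a first-order sentence about the cells and $E$, of quantifier rank at most $q$, where $q\geq1$. From each block with more than $q$ rows, delete all but $q$ rows. The finite array which remains satisfies the same sentence. For in the Ehrenfeucht-Fra\"{\i}ss\'e game with $q$ rounds, the second player can always answer in the same cell, using a fresh row when the first player does and the previously matched row otherwise.
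\end{proof}

\section{Proof of Theorem~\ref{thm:linear} and Corollary~\ref{cor:det}}\label{sec:proofmain}

The heart of the proof is the following.

\begin{thm}\label{thm:common} (A common substructure).

Suppose that $(\cA,\ov{X})$ and $(\cA',\ov{X}{}')$ are countable models of $\Tmin$ with tuples of sets which satisfy the same linear inequalities. Then there are substructures $\cN$ of $\cA$ and $\cN'$ of $\cA'$, containing these tuples, such that $\cN\models\Tmax$ and $(\cN,\ov{X})\cong(\cN',\ov{X}{}')$.
\end{thm}

\begin{proof}
The emptiness of a zone is expressed by a linear inequality, so the same zones are empty on the two sides. If all are empty, take one-element substructures. These are finite, and so they satisfy $\Tmax$. Suppose then that $U$ and $U'$ are non-empty.

Let $G$ be the subgroup of the group of sizes of $\cA$ generated by $1$ and the sizes $\#Z_i$ of the zones, and define $G'$ likewise. By the hypothesis and Proposition~\ref{prop:sizes}, there is an isomorphism of ordered groups $\theta:G\rightarrow G'$ with $\theta(1)=1$ and $\theta(\#Z_i)=\#Z_i'$.

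A \emph{matching} between an array on $U$ and an array on $U'$ is a bijection between their cells which carries blocks onto blocks, and which carries a block of width $w$ to one of width $\theta(w)$. In particular all widths must lie in $G$ or $G'$. Let $\tau_0$ be the array whose cells are the non-empty zones, with each cell a block by itself and with $E$ the identity. Define $\tau_0'$ likewise. These two arrays are matched.

Any step on one side of a matching can be copied on the other side. If a point is named, name any point of the matching block. If $t$ is glued to $u$, glue the matching blocks, which is possible because $\theta$ preserves order. The new widths are $1$ and $w_t-1$, or $w_t$ and $w_u-w_t$, and so they correspond under $\theta$. Hence the new arrays are matched, in such a way that matching cells have matching parents.

Enumerate $U$ and $U'$, with repetitions if they are finite, and build matched sequences $(\tau_n)$ and $(\tau_n')$ in rounds. In round $i$, name the $i$-th point of $U$ and then the $i$-th point of $U'$. Then apply Proposition~\ref{prop:euclid} in turn to each of the finitely many pairs of subsets of $U$ which were simple at the start of the round. Copy every step on the other side. Let $\cN$ and $\cN'$ be the models given by Proposition~\ref{prop:model}. Any two sets in $\cN$ are compared in some round, so $\cN\models\Cmp$. Thus $\cN\models\Tmax$.

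It remains to define the isomorphism. For $a$ in $U$, choose $m$ such that $\{a\}$ is a cell of $\tau_m$. The matching cell has size $\theta(1)=1$, and we let $\pi(a)$ be its element. Since the matchings respect parents, this does not depend on $m$. For the same reason, $\pi$ maps each cell of each $\tau_n$ into the matching cell. The symmetric definition gives an inverse, so $\pi:U\rightarrow U'$ is a bijection which carries cells onto matching cells.

Now let $a,b$ be in $U$, fix $n$, and choose $m\geq n$ such that both form singleton cells of $\tau_m$. They share a row of $\tau_m$ iff they share a block of $\tau_m$. So by (\ref{eqn:rows}), they share a row of $\tau_n$ iff they share a block in each of $\tau_n,\ldots,\tau_m$. The same holds for $\pi(a),\pi(b)$, and $\pi$ respects blocks. Hence $\pi$ carries the rows of $\tau_n$ onto the rows of $\tau_n'$. It therefore carries the $\tau_n$-simple relations onto the $\tau_n'$-simple relations, and so it is an isomorphism from $\cN$ to $\cN'$. It sends zones to zones, and thus $\ov{X}$ to $\ov{X}{}'$.
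\end{proof}

\thmlinear*

\begin{proof}
Suppose (3). Each linear inequality is equivalent to a formula $\Phi^U$ with $\Phi$ a $\Sigma^1_1$-formula. By Proposition~\ref{prop:sizes}, the negation of an inequality $\ell\geq0$ is equivalent in $\Tmin$ to the inequality $-\ell-1\geq0$. So both $Q$ and $\neg Q$ are equivalent to combinations of inequalities by conjunction and disjunction, and (2) follows. We saw in \S\ref{sec:henkin} that (2) implies (1).

Suppose (1). Let $(\cA,\ov{X})$ and $(\cA',\ov{X}{}')$ be countable models of $T$ which agree on all linear quantifiers, and take $\cN,\cN'$ from Theorem~\ref{thm:common}. These satisfy $\Tmax$, and hence $T$. So
\[
\cA\models Q(\ov{X})\iff\cN\models Q(\ov{X})\iff\cN'\models Q(\ov{X}{}')\iff\cA'\models Q(\ov{X}{}').
\]
Now (3) follows from Proposition~\ref{prop:compact}.
\end{proof}

\cordet*

\begin{proof}
The basic determiners are linear and conservative, which gives one direction. For the other, write $Q$ as a linear quantifier and substitute $X\cap Y$ for $Y$. By conservativity, $Q$ is then equivalent to a Boolean combination of inequalities $ax+by+c\geq0$, where $x=\#(X\cap Y)$ and $y=\#(X\setminus Y)$. After negating if necessary, each of them has either $a>0>b$ or $a,b\geq0$.

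In the first case the inequality is a basic proportional determiner, with $p=-b$ and $q=a-b$. In the second case its truth depends only on $\min(x,|c|)$ and $\min(y,|c|)$. Since $1$ is the least positive size, these take values among the integers $0,\ldots,|c|$. So the inequality is a Boolean combination of basic cardinal and co-cardinal determiners.
\end{proof}

\section{Proof of Theorem~\ref{thm:forced} and Proposition~\ref{prop:branch}}\label{sec:proofforced}

\thmforced*

\begin{proof}
The theory $\Tmax$ is adequate and true in all finite models. So the first claim follows from Theorem~\ref{thm:linear}. For the converse, let $T$ be any adequate theory. Its models may contain incomparable sets, and so we cannot appeal to Proposition~\ref{prop:sizes}.

First, $\sol+\DF$ proves (\ref{eqn:cancel}), by the usual chain argument. Let $f:P\rightarrow P'$ be a bijection, and let $f^*$ be its reflexive transitive closure, which exists by comprehension. For $z$ in $X\setminus P'$, let $O=\{y:zf^*y\}$. If $O\subseteq P$, then $f$ injects $O$ into $O\setminus\{z\}$, contrary to $\DF$. So $O$ contains a point of $X\setminus P$. It contains only one, because $f$ is a function, and so any two points of $O$ are related by $f^*$ in some order. The same reasoning applies to $f^{-1}$. Hence $f^*$ restricts to a bijection from $X\setminus P'$ to $X\setminus P$.

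Second, let $\cA,\cB$ be models of $T$ with $\cA$ a substructure of $\cB$, let $X,Y$ be in $\cA$, and suppose that $\cB\models|X|\leq|Y|$. We claim that $\cA\models|X|\leq|Y|$. In $\cB$ we have $X\approx Y_0$ for some $Y_0\subseteq Y$. Taking complements in $X\cup Y$, we get from (\ref{eqn:cancel}) that $\cB\models|X\setminus Y|\leq|Y\setminus X|$. If $X\subseteq Y$ there is nothing to prove. Otherwise let $X_1$ be $X\setminus Y$ with one point $x$ removed. By $\DF$ we have $\cB\models|X_1|<|Y\setminus X|$. As the two sets are disjoint, this is an instance of $\Most$, and so it holds in $\cA$. The resulting injection in $\cA$ is not onto. So it can be extended to $x$, and then by the identity to $X\cap Y$. This proves the claim.

Third, we define formulas $L(\alpha;\beta)$ by recursion on the total length of the lists. If either list has length zero, $L(\alpha;\beta)$ says that all entries of $\alpha$ are empty. Otherwise, $L(X,\alpha;Y,\beta)$ is
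\begin{align*}
&\exists Y'\subseteq Y\;\big(X\approx Y\setminus Y'\wedge L(\alpha;Y',\beta)\big)\\
\vee\;&\exists X'\subseteq X\;\big(Y\approx X\setminus X'\wedge L(X',\alpha;\beta)\big).
\end{align*}
Straightforward inductions show that $L(\alpha;\beta)$ agrees with $\alpha\lesssim\beta$ on finite models, that it persists upwards, and that within a model it is unchanged when an entry is replaced by an equinumerous set.

We show by induction that it also persists downwards from $\cB$ to $\cA$. Suppose that the first disjunct holds in $\cB$ with witness $Y'$; the second is treated in the same way. By the claim, there is $Y''\subseteq Y$ in $\cA$ with $\cA\models X\approx Y\setminus Y''$. By (\ref{eqn:cancel}), $\cB\models Y'\approx Y''$, and so $\cB\models L(\alpha;Y'',\beta)$. By the induction hypothesis this holds in $\cA$, and so $Y''$ is a witness there.

Finally, replace $\alpha\lesssim\beta$ by $L(\alpha;\beta)$ in Definition~\ref{defn:linear}. This turns each linear quantifier into one which agrees with it on finite models and is Henkin domain independent relative to $T$. The new formula does not depend on $T$.
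\end{proof}

\propbranch*

\begin{proof}
The Dedekind finiteness of the set of all pairs is in $\Fin$. So $T^+$ proves (\ref{eqn:more}) for binary relations, and $\Usually$ is bounded $\Delta^1_1$-definable.

Let $Q(Z)$ say that for some distinct $a,b$ in $Z$,
\[
\Br\big(Z\setminus\{a\},\;Z\setminus\{b\},\;\{(x,y)\in Z^2:x\neq y\}\big).
\]
If $\Br$ is Henkin domain independent, then so is $Q$. In a finite model, $Q(Z)$ asks for disjoint subsets of $Z\setminus\{a\}$ and $Z\setminus\{b\}$, each with more than $(|Z|-1)/2$ elements. So it holds iff $|Z|$ is even and non-zero. Since $T^+$ is true in all finite models, compactness gives countable models $(\cA,Z)$ and $(\cA',Z')$ of $T^+$ which disagree on $Q$ and in which $Z,Z'$ are infinite.

Start from the one-cell array on $Z$ and name its points one after another, and do the same for $Z'$. Proposition~\ref{prop:model} gives substructures $\cN,\cN'$ which satisfy $\sol+\AC+\Fin$. Their relations are just those definable without quantifiers from equality and individual parameters, so any bijection from $Z$ to $Z'$ is an isomorphism. It remains to see that any two $k$-ary relations $R,S$ in $\cN$ are comparable, for then $\cN,\cN'\models T^+$ and $Q$ is not Henkin domain independent.

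Take a stage at which $R,S$ are simple. Say that a type of $k$-tuples has \emph{dimension} $j$ if its tuples have exactly $j$ distinct unnamed entries. Any two types of the same dimension are in bijection in $\cN$, by listing these entries in order of first occurrence. Let $d_j$ be the number of types of dimension $j$ inside $R$ minus the number inside $S$. Naming a further point splits a type of dimension $j$ into one type of dimension $j$ and $j$ types of dimension $j-1$. So it replaces $d_j$ by $d_j+(j+1)d_{j+1}$. The last non-zero $d_j$, if there is one, therefore stays fixed. By downward induction, all earlier ones eventually take its sign and keep it. At that stage, matching types of equal dimension gives an injection from one relation to the other.
\end{proof}

\section{Proof of Theorem~\ref{thm:most}}\label{sec:proofmost}

In the theories with superscript $\mathsf{fin}$, every non-empty set has a greatest element, since otherwise its successor map would violate $\DF$. Hence every non-empty relation has a first and a last tuple in the lexicographic order. So we can argue by successor induction along that order, for any condition to which comprehension applies.

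\thmmost*

\begin{proof}
In this proof, \emph{bounded formula} means bounded $\mathrm{FO}(\Most)$-formula. Let $\cA,\cB$ be models of $T$ with $\cA$ a substructure of $\cB$, and let $\ov{R}$ be in $\cA$. By induction, each bounded formula defines the same relation on $U$ in both models, and this relation is in $\cA$. For the step which introduces $\Most$, suppose that the two subformulas define $F$ and $G$. By (\ref{eqn:more}), the condition $\Most(F[\ov{z}],G[\ov{z}])$ is $\Delta^1_1$, and so it defines a relation in $\cA$. It defines the same one in $\cB$, since $\Most$ is Henkin domain independent. This proves one direction.

For the other, suppose that $Q$ is Henkin domain independent. Let $(\cA,\ov{R})$ and $(\cA',\ov{R}{}')$ be $\omega$-saturated models of $T$ which agree on the bounded formulas without free individual variables. By Proposition~\ref{prop:compact} it suffices to show that they agree on $Q$. If $U$ is empty, then so is $U'$, and we pass to one-element substructures. Otherwise, let $\cN$ have domain $U$, the inherited order, and as its relations those defined in $\cA$ by bounded formulas with individual parameters from $U$. By the first paragraph, $\cN$ is a substructure of $\cA$. It satisfies first-order comprehension, and it inherits $\DF$ and the well-ordering axiom. We check the remaining axioms of $T$.

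\emph{Comparability.} Let $X,Y$ be in $\cN$, where $\#X\leq\#Y$ in $\cA$. Write $X_{\prec x}$ for $\{x'\in X:x'\prec x\}$, and similarly with $\preceq$. By Proposition~\ref{prop:sizes}, $\#F>\#G$ iff $\Most(F\triangle G,F)$. So the relation
\[
f=\{(x,y)\in X\times Y:\#X_{\prec x}=\#Y_{\prec y}\}
\]
is in $\cN$. Both sizes are strictly increasing, so $f$ is a partial injection. To see that it is total, fix $x$ in $X$. The set of $y$ in $Y$ with $\#Y_{\preceq y}>\#X_{\prec x}$ is in $\cN$ and contains the greatest element of $Y$. Let $y$ be its least element. Then $\#Y_{\prec y}+1>\#X_{\prec x}$. Also $\#Y_{\prec y}\leq\#X_{\prec x}$, since $Y_{\prec y}$ is either empty or of the form $Y_{\preceq y'}$ for some $y'\prec y$ in $Y$. So $(x,y)$ is in $f$.

\emph{Choice.} After absorbing existential quantifiers, it suffices to treat the case $\cN\models\forall\ov{x}\,\exists\ov{S}\,\varphi(\ov{x},\ov{S})$ with $\varphi$ first-order. For each tuple $\ov{\xi}$ of bounded formulas, let $W_{\ov{\xi}}$ be the set of $\ov{x}$ such that, for some parameters $\ov{y}$ from $U$, the relations defined by $\ov{\xi}(\cdot,\ov{y})$ are witnesses $\ov{S}$. These sets are in $\cN$, they are all definable in $\cA$ from one finite set of parameters, and they cover the tuples from $U$. By saturation, finitely many of them cover. For each $\ov{x}$, take the first suitable $\ov{\xi}$ in this finite list, and then the lexicographically first suitable $\ov{y}$. This choice of witnesses is described by bounded formulas with parameters, and so the required relations are in $\cN$.

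Thus $\cN\models T$, and the same goes for the model $\cN'$ defined from $\cA'$. Make $U$ into a first-order structure with one relation symbol for each bounded formula, and do the same for $U'$. These structures are elementarily equivalent by hypothesis. They are $\omega$-saturated, because they are definable in $(\cA,\ov{R})$ and $(\cA',\ov{R}{}')$. So they are back-and-forth equivalent, and satisfy the same sentences of $L_{\infty\omega}$. But the truth of $Q$ in $\cN$ and in $\cN'$ is expressed by one such sentence: replace each existential relation quantifier by a disjunction over defining formulas, with existential quantifiers over their parameters. Hence $\cN,\cN'$ agree on $Q$, and by domain independence so do $\cA,\cA'$.
\end{proof}

\begin{cor}\label{cor:presburger} (The predicative ordered theory adds exactly the congruences).

A condition on the sizes of the zones of finite sets $\ov{X}$ is expressed by a quantifier which is Henkin domain independent relative to $\schoicefin+\Cmp$ iff it is definable in Presburger arithmetic.
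\end{cor}

\begin{proof}
Take the zones to be consecutive intervals of natural numbers. A bounded $\mathrm{FO}(\Most)$-formula then translates into a formula about their lengths in Presburger arithmetic with unary counting quantifiers. Schweikardt \cite{Schweikardt2005} showed that these quantifiers can be eliminated. Conversely, by Presburger's quantifier elimination, a definable condition is a Boolean combination of linear inequalities and congruences $|Z_i|\equiv j\pmod{q}$ with $0\leq j<q$. The inequalities are bounded $\Delta^1_1$-definable already in $\Tmin$. The congruence says that $Z_i$ can be cut into $q$ equinumerous intervals and $j$ further points, and this is a bounded $\mathrm{FO}(\Most)$-formula.
\end{proof}

\section{Proof of Theorems~\ref{thm:ptime}, \ref{thm:types}}\label{sec:proofptime}

We use four results from the literature.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
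\item If $T$ extends $\schoice$ and $Q$ is Henkin domain independent relative to $T$, then $Q$ and $\neg Q$ are both equivalent in $T$ to $\Sigma^1_1$-formulas \cite[Theorem 8.1]{Walsh2026}.
\item Let $\mathsf{V}^1$ be two-sorted bounded arithmetic with comprehension for $\Sigma^B_1$-formulas. It proves the least number principle for sets and the pigeonhole principle. If it proves $\exists\ov{S}\,\varphi(n,\ov{R},\ov{S})$, where $\varphi$ has only bounded number quantifiers, then witnesses $\ov{S}$ can be computed in time polynomial in $n$ and the lengths of the strings $\ov{R}$. This is Buss's Witnessing Theorem \cite{Buss1986}; see \cite[Chapters VI, IX]{CN2010}.
\item For every isomorphism-closed polynomial time class $K$ of finite ordered structures, there are first-order formulas $\theta(\ov{x},S)$ and $\psi(S)$, with $\theta$ positive in $S$, such that a structure is in $K$ iff the least fixed point of $\theta$ satisfies $\psi$ \cite{Immerman1986}, \cite{Vardi1982}.
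\item An isomorphism-closed class of finite structures is definable in type theory iff it is decidable in time bounded by a tower of exponentials of fixed height \cite{Leivant1989}, \cite{HS1991}.
\end{enumerate}
Both $\scompfin$ and $\ttfin$ are true in all finite ordered models. So a quantifier which is Henkin domain independent relative to either of them defines a domain independent class, as one sees by passing to the substructure on $U$, or on a single point if $U$ is empty.

\thmptime*

\begin{proof}
Let $T$ be $\scompfin$. We first check that $T$ extends $\schoice$. Suppose that $\forall\ov{x}\,\exists\ov{S}\,\varphi(\ov{x},\ov{S})$, with $\varphi$ first-order. Consider the condition on $\ov{a}$ that some $\ov{S}{}'$ satisfies $\varphi(\ov{x},\ov{S}{}'[\ov{x}])$ for all $\ov{x}$ lexicographically up to $\ov{a}$. This condition is $\Sigma^1_1$. It holds of the first tuple, and it passes from each tuple to the next by adding one section. So it holds of the last tuple.

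Now suppose that $Q$ is Henkin domain independent relative to $T$. By (a), $Q$ and $\neg Q$ are equivalent in $T$ to $\exists\ov{S}\,\varphi_1$ and $\exists\ov{S}\,\varphi_0$, where $\varphi_1,\varphi_0$ are first-order. So $T$ proves $\exists\ov{S}\,(\varphi_1\vee\varphi_0)$. Interpret $T$ in $\mathsf{V}^1$, with a number parameter $n\geq1$, as follows. Individuals are the numbers below $n$ with their usual order, and $k$-ary relations are sets of numbers below $n^k$, with tuples coded in base $n$. First-order formulas become formulas with only bounded number quantifiers, and $\Sigma^1_1$-formulas become $\Sigma^B_1$-formulas. So $\mathsf{V}^1$ proves the translated comprehension axioms. The well-ordering axiom follows from the least number principle, and $\DF$ from the pigeonhole principle. By (b), from a finite ordered structure we can compute in polynomial time some $\ov{S}$ which satisfies $\varphi_1\vee\varphi_0$. Then $Q$ holds iff this $\ov{S}$ satisfies $\varphi_1$, which can be tested in polynomial time.

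Conversely, let $K$ be domain independent and decidable in polynomial time, and take $\theta,\psi$ from (c), with $S$ of arity $k$. For a $2k$-ary variable $H$, let $\rho(H)$ be the first-order formula which says that for every $k$-tuple $\ov{a}$,
\[
H[\ov{a}]=\Big\{\ov{x}:\theta\Big(\ov{x},\,\bigcup_{\ov{b}<_{\mathrm{lex}}\ov{a}}H[\ov{b}]\Big)\Big\}.
\]
Then $T$ proves that exactly one $H\subseteq U^{2k}$ satisfies $\rho^U$. Existence is by $\Sigma^1_1$-induction on $\ov{a}$, as above. For uniqueness, consider the first $\ov{a}$ at which two solutions differ. When $U$ is empty, let $Q$ take the truth-value prescribed by $K$. Otherwise let $Q$ be
\[
\Big(\exists H\;\big(\rho(H)\wedge\psi(\textstyle\bigcup_{\ov{a}}H[\ov{a}])\big)\Big)^U.
\]
Its negation is obtained by negating $\psi$. So $Q$ is bounded $\Delta^1_1$-definable, and hence Henkin domain independent. In a finite model the sections of $H$ are the first $|U|^k$ stages of the induction given by $\theta$ on $U$, and their union is the least fixed point. Since $K$ is domain independent, $Q$ defines $K$.
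\end{proof}

\thmtypes*

\begin{proof}
One direction follows from (d). For the other, define $U_e=U$, and for $\sigma=(\sigma_1,\ldots,\sigma_n)$ let $U_\sigma$ be the set of objects of type $\sigma$ in the model which are included in $U_{\sigma_1}\times\cdots\times U_{\sigma_n}$. By comprehension, $U_\sigma$ is an object of the model. Let $\varphi^U$ be the result of restricting each quantifier of type $\sigma$ in $\varphi$ to $U_\sigma$.

Call a relation $R$ \emph{inductive} if it belongs to every family which contains $\emptyset$ and is closed under adjoining one tuple from $R$. In $\ttfin$ the set of all individuals is inductive, by induction along the order. Type theory proves that inductiveness is preserved by subsets, products and power sets.\footnote{This is part of the classical theory of finite classes; see \cite[$\ast$120]{PM}.} So $\ttfin$ proves that every relation of every type is inductive.

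Let $\cA,\cB$ be models of $\ttfin$ with $\cA$ a substructure of $\cB$, and let $\ov{R}$ be in $\cA$. We show by induction on $\sigma$ that $U_\sigma^{\cA}=U_\sigma^{\cB}$. This is clear for $e$. Suppose that the product $P=U_{\sigma_1}\times\cdots\times U_{\sigma_n}$ is the same in both models. Then $U_\sigma^{\cA}\subseteq U_\sigma^{\cB}$. The family $U_\sigma^{\cA}$ is an object of $\cA$, and hence of $\cB$. It contains $\emptyset$ and is closed under adjoining one tuple from $P$. Since every relation is inductive in $\cB$, this family contains every subset of $P$ which is in $\cB$. This completes the induction.

It follows that \emph{every} formula $\varphi^U(\ov{R})$ is Henkin domain independent. Given a domain independent class which is decidable in elementary time, take $\varphi$ from (d), relativize it to $U$, and treat the case of empty $U$ separately as before.

For the last claim, the Space Hierarchy Theorem gives a set $J$ of natural numbers such that the question whether $n\in J$ is decidable in elementary time, but not in space polynomial in $n$. Let $Q_0(Z)$ be a Henkin domain independent quantifier which defines the class with $|Z|\in J$. Then $Q_0(X\cap Y)$ is conservative and Henkin domain independent. It is equivalent to no second-order formula, even on finite models, since second-order formulas can be evaluated in polynomial space.
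\end{proof}

\begin{rmk} (A version of domain independence which does carry over).

The proof just given depends on the requirement that higher-order objects be kept in extensions. One might instead demand that $Q$ be invariant whenever the \emph{second-order part} of one model is a substructure of the second-order part of another. With this stronger demand, the equivalence of (1) and (3) in Theorem~\ref{thm:linear} holds for $\mathsf{TT}+\DF+\Cmp$ and for monadic quantifiers with bound variables of any type. To see this, extend the models $\cN,\cN'$ of Theorem~\ref{thm:common} by taking, at each remaining type, the full power set of the relevant product. Comprehension at those types is then trivial. Swaps extend to automorphisms, so the proof of Proposition~\ref{prop:model} gives comprehension for relations on individuals. The isomorphism $\pi$ extends as well, and the rest of the proof of Theorem~\ref{thm:linear} is unchanged.
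\end{rmk}

\section{Further Questions}\label{sec:further}

Three problems are left open.

First, which monadic quantifiers are Henkin domain independent relative to the theory $T^+$ of \S\ref{sec:discuss}? They include the polynomial inequalities, and so comparisons of proportions such as \emph{a greater share of the teachers than of the students}. By the proof of Proposition~\ref{prop:branch}, they do not include parity. Arrays do not seem adequate here, since a bijection between two products need not come from bijections between their factors.

Second, Theorem~\ref{thm:linear} is confined to monadic quantifiers. A polyadic quantifier can receive an order as one of its arguments, and so a classification of all types relative to $\Tmax$ would have to accommodate the recursions of \S\ref{sec:proofptime}. It would be of interest to find a linguistically motivated condition on polyadic quantifiers which excludes these.

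Third, one can ask about the theories between $\scompfin$ and $\sol^{\mathsf{fin}}$. The classes defined by their Henkin domain independent quantifiers include all domain independent polynomial time classes, by Theorem~\ref{thm:ptime}, and they lie in $\mathsf{NP}\cap\mathsf{coNP}$, by Walsh's theorem. We do not know how to generate these classes from below.

\begin{thebibliography}{99}

\bibitem{Barwise1979} J. Barwise, \emph{On branching quantifiers in English}, J. Philos. Logic \textbf{8} (1979), 47--80.

\bibitem{BC1981} J. Barwise and R. Cooper, \emph{Generalized quantifiers and natural language}, Linguist. Philos. \textbf{4} (1981), 159--219.

\bibitem{BS1975} J. Barwise and J. Schlipf, \emph{On recursively saturated models of arithmetic}, Model Theory and Algebra, Lecture Notes in Math. 498, Springer, 1975, 42--55.

\bibitem{vB1986} J. van Benthem, \emph{Essays in Logical Semantics}, Reidel, 1986.

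\bibitem{vBI2023} J. van Benthem and T. Icard, \emph{Interleaving logic and counting}, Bull. Symb. Log. \textbf{29} (2023), 503--587. Corrected version, arXiv:2507.05219.

\bibitem{Buss1986} S. R. Buss, \emph{Bounded Arithmetic}, Bibliopolis, 1986.

\bibitem{CN2010} S. Cook and P. Nguyen, \emph{Logical Foundations of Proof Complexity}, Cambridge University Press, 2010.

\bibitem{Elliott1979} G. A. Elliott, \emph{On totally ordered groups, and $K_0$}, Ring Theory (Waterloo, 1978), Lecture Notes in Math. 734, Springer, 1979, 1--49.

\bibitem{Feferman1968} S. Feferman, \emph{Persistent and invariant formulas for outer extensions}, Compositio Math. \textbf{20} (1968), 29--52.

\bibitem{FK1966} S. Feferman and G. Kreisel, \emph{Persistent and invariant formulas relative to theories of higher order}, Bull. Amer. Math. Soc. \textbf{72} (1966), 480--485.

\bibitem{Gassner1994} C. Ga{\ss}ner, \emph{The axiom of choice in second-order predicate logic}, Math. Logic Quart. \textbf{40} (1994), 533--546.

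\bibitem{Gassner2024a} C. Ga{\ss}ner, \emph{AC and the independence of WO in second-order Henkin logic, Part II}, arXiv:2409.11126, 2024.

\bibitem{Gassner2024b} C. Ga{\ss}ner, \emph{AC and the independence of the law of trichotomy in second-order Henkin logic}, arXiv:2410.23276, 2024.

\bibitem{Goodearl1979} K. R. Goodearl, \emph{Von Neumann Regular Rings}, Pitman, 1979.

\bibitem{HS1991} R. Hull and J. Su, \emph{On the expressive power of database queries with intermediate types}, J. Comput. System Sci. \textbf{43} (1991), 219--267.

\bibitem{Immerman1986} N. Immerman, \emph{Relational queries computable in polynomial time}, Inform. and Control \textbf{68} (1986), 86--104.

\bibitem{Keenan1996} E. L. Keenan, \emph{The semantics of determiners}, The Handbook of Contemporary Semantic Theory (S. Lappin, ed.), Blackwell, 1996, 41--63.

\bibitem{KP2012} E. L. Keenan and D. Paperno (eds.), \emph{Handbook of Quantifiers in Natural Language}, Springer, 2012.

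\bibitem{KS1986} E. L. Keenan and J. Stavi, \emph{A semantic characterization of natural language determiners}, Linguist. Philos. \textbf{9} (1986), 253--326.

\bibitem{Leivant1989} D. Leivant, \emph{Descriptive characterizations of computational complexity}, J. Comput. System Sci. \textbf{39} (1989), 51--83.

\bibitem{dMN2019} M. de Moraes and J. Novacoski, \emph{Perron transforms and Hironaka's game}, arXiv:1907.02094, 2019.

\bibitem{Schweikardt2005} N. Schweikardt, \emph{Arithmetic, first-order logic, and counting quantifiers}, ACM Trans. Comput. Log. \textbf{6} (2005), 634--671.

\bibitem{Tarski1949} A. Tarski, \emph{Cardinal Algebras}, Oxford University Press, 1949.

\bibitem{Vardi1982} M. Y. Vardi, \emph{The complexity of relational query languages}, Proc. 14th ACM Symposium on Theory of Computing, 1982, 137--146.

\bibitem{Walsh2026} S. Walsh, \emph{The generalized quantifiers of natural language are predicatively definable}, arXiv:2606.22236, 2026.

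\bibitem{PM} A. N. Whitehead and B. Russell, \emph{Principia Mathematica}, vol. II, Cambridge University Press, 1912.

\end{thebibliography}

\end{document}
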